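\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Ack}{\textsc{Ackermann}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Separability of Context-Free Languages\\ by Subsequences Is Ackermann-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How hard is it to find out whether two context-free languages can be told
apart by their subsequences? Separability of context-free languages by
piecewise testable languages is known to be decidable, but the known
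procedures come without a complexity bound. We show that the problem is
Ackermann-complete and determine its complexity for every fixed alphabet. It
is coNP-complete for one letter, coNEXPTIME-complete for two, and complete for
the fast-growing class $\FF_d$ for $d\ge 3$ letters. We also determine how long
the subsequences inspected by a separator have to be.
\end{abstract}

\section{Introduction}

Many questions about recursive programs come down to showing that two
context-free languages have no word in common. Since this is undecidable, one
looks for certificates of disjointness of a restricted form. A natural
certificate is a \emph{separator}: a simple language that includes one of the
two languages and avoids the other. For most notions of simplicity, nothing is
gained. The existence of a regular separator is undecidable~\cite{SW76}, and
this remains so for very small classes of separators~\cite{Hunt82}.

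The piecewise testable languages~\cite{Simon75} are a notable exception.
Membership of a word in such a language depends only on its subsequences up to
some fixed length. Czerwi\'nski, Martens, van Rooijen, Zeitoun, and
Zetzsche~\cite{CMRZZ17} proved that one can decide whether two context-free
languages have a piecewise testable separator. Their algorithm runs two
unbounded searches in parallel, and so leaves the following question open.
\begin{quote}
How much time is needed to decide whether the languages of two context-free
grammars have a piecewise testable separator, and how long are the
subsequences that such a separator must inspect?
\end{quote}
To our knowledge, no upper bound was known for either quantity, and no
non-elementary lower bound.

There are good reasons to expect an elementary answer. For nondeterministic
finite automata the problem is in polynomial time~\cite{CMM13,PRZ13}. For
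classes effectively closed under rational transductions, it is decidable
exactly when downward closures are computable~\cite{CMRZZ17}, and the downward
closure of a context-free language has an automaton of exponential
size~\cite{BLS15}. This expectation turns out to be wrong.

Our main tool is due to Czerwi\'nski, Martens, and Masopust~\cite{CMM13}. They
showed that two languages are inseparable precisely when there is an infinite
\emph{zigzag}, a chain of subsequences that alternates between them. For finite
automata they reduced zigzags to loops that are synchronized by their
alphabets. We use both ideas for grammars, and obtain the following results.

\smallskip\noindent (1)
We characterize separability by patterns of bounded size
(Section~\ref{sec:char}). The characterization applies to all languages with a
mild pumping property. Over $d$ letters, the bound is given by the $d$-th
Ackermann function $A_d$.

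\smallskip\noindent (2)
We show that context-free languages have this pumping property
(Section~\ref{sec:test}). This puts the problem in \Ack, and in the class
$\FF_d$ for every fixed alphabet of $d\ge3$ letters. It also yields an explicit
separator whenever one exists.

\smallskip\noindent (3)
We prove matching lower bounds (Section~\ref{sec:lower}). They hold even if one
language is deterministic context-free and the other is a deterministic
one-counter language that depends only on the alphabet. In particular,
separability is not primitive recursive, and it is non-elementary already for
three letters. For fixed $d\ge2$, grammars of size $n$ need subsequences of
length $A_d(2^{\Theta(n)})$ in the worst case.

\smallskip\noindent (4)
We complete the classification with alphabets of one and two letters
(Section~\ref{sec:small}). Table~\ref{tab:overview} collects the results.

\smallskip
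Several ingredients come from earlier work. Patterns made of letters and
subalphabets go back to Almeida~\cite{Almeida90}. They were used to witness
inseparability of regular languages in~\cite{CMM13,PRZ13} and of arbitrary
languages in~\cite{CMRZZ17}, which is the work closest to ours. We compare the
two approaches in the Appendix. Goubault-Larrecq and Schmitz~\cite{GS16}
recast these witnesses as order ideals and extended decidability to trees. The
way we bound our patterns follows the usual analysis of lexicographically
decreasing sequences~\cite{FFSS11}, which also underlies the upper bound for
reachability in vector addition systems~\cite{LS19}.

Other quantitative results concern different settings. Inclusion between
downward closures of context-free languages is
coNEXPTIME-complete~\cite{Zetzsche16}. Hofman and Martens~\cite{HM15} study
separation when the length of the subsequences is prescribed, and Holub,
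Masopust, and Thomazo~\cite{HMT19} bound finite zigzags between regular
languages. Our lower bounds build on two classical devices: a computation can
be checked jointly by two context-free languages~\cite{Hartmanis67}, and a
counter machine can be run on a single number~\cite{Minsky67}. The new
difficulty is to exclude all zigzags other than those that come from a common
word.

\section{Preliminaries and Definitions}

Throughout, $\Sigma$ is a nonempty finite alphabet and $d=|\Sigma|$. We write
$u\preceq w$ if $u$ is a \emph{subsequence} of $w$, that is, if $u$ results
from $w$ by deleting letters. Let $\up u=\{w\in\Sigma^*\mid u\preceq w\}$. A
language is \emph{$k$-piecewise testable} if it is a boolean combination of
languages $\up u$ with $|u|\le k$. It is \emph{piecewise testable} if this holds
for some $k$.

The \emph{size} of a context-free grammar is the total length of its rules. A
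grammar of size $n$ can be put in Chomsky normal form, with $O(n)$
nonterminals, in polynomial time. Whether the empty word is generated is
recorded separately.

We write $f^{(m)}$ for the $m$-th iterate of a function $f$. The
\emph{Ackermann functions} are
\[
  A_1(x)=2x, \qquad A_{j+1}(x)=A_j^{(x)}(1).
\]
Thus $A_2(x)=2^x$, and $A_3(x)$ is a tower of $x$ twos. The value $A_j(x)$ is
monotone in $j$ and $x$ and is at least $2x$. For $j\ge3$ we have
\begin{equation}\label{eq:absorb}
  A_j(x+1)=A_{j-1}(A_j(x))\ge 2^{A_j(x)}.
\end{equation}
So an elementary function of $A_j(x)$ is at most $A_j(x+c)$, for a constant $c$
that depends on neither $x$ nor $j\ge 3$.

We use the complexity classes of Schmitz~\cite{Schmitz16}, in their equivalent
formulation with the functions $A_j$. For $d\ge3$, the class $\FF_d$ consists of
the problems decidable in time $A_d(p(n))$, where $p$ is a fixed iterate of
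$A_{d-1}$. Hardness refers to many-one reductions whose running time is bounded
by such a $p$. The class $\FF_3$ is also called \textsc{Tower}. The class \Ack\
consists of the problems decidable in time $A_{p(n)}(p(n))$ with $p$ primitive
recursive, and hardness refers to primitive recursive reductions. All these
classes are closed under complement.

\subsection{Separability and Zigzags}

We call $K$ and $L$ \emph{separable} if some piecewise testable language $S$
satisfies $K\subseteq S$ and $S\cap L=\emptyset$. The \emph{separability
problem} asks this for the languages of two given context-free grammars.

An \emph{infinite zigzag} between $K$ and $L$ is a sequence
$w_1\preceq w_2\preceq\cdots$ with $w_i\in K$ for odd $i$ and $w_i\in L$ for even
$i$. Repetitions are allowed, so a common word gives a constant zigzag. The
next theorem is the case of the subsequence order in the characterization
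of~\cite{CMM13}.

\begin{theorem}[\cite{CMM13}]\label{thm:zigzag}
Two arbitrary languages are separable if and only if there is no infinite
zigzag between them.
\end{theorem}

\begin{example}\label{ex:first}
Consider the context-free languages
\begin{align*}
 K&=\{a\,b\,a^{x}\,b\,a^{2x}\,b\,a^{y}\,b\,a^{2y}\,b\,a^{z}\mid
      x,y,z\in\N,\ z\text{ odd}\},\\
 L&=\{a^{p}\,b\,a^{p}\,b\,a^{q}\,b\,a^{q}\,b\,a^{r}\,b\,a^{r}\mid p,q,r\in\N\}.
\end{align*}
All their words contain five letters $b$, so along an infinite zigzag each of
the six blocks of $a$'s can only grow. The first block has length $1$ in $K$,
and hence eventually in all words of the zigzag. Then $L$ fixes the second
block, $K$ fixes the third, and so on. The last block ends up with length $4$,
which $K$ forbids. Hence $K$ and $L$ are separable. Note how a bound travels
through the word and grows on the way.
\end{example}

\section{A Characterization by Patterns of Bounded Size}\label{sec:char}

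Fix an order on $\Sigma$. For nonempty $B\subseteq\Sigma$, let $e_B$ be the word
that lists the letters of $B$ in this order. A word is \emph{$m$-rich for $B$}
if it lies in $B^*$ and has $e_B^m$ as a subsequence.

An \emph{atom} is either a letter $c$, with alphabet $\{c\}$, or a \emph{star}
$B^*$, with nonempty alphabet $B$. A \emph{pattern} is a sequence of atoms
$\pi=\alpha_1\cdots\alpha_s$, and $|\pi|=s\ge0$ is its \emph{size}. An
\emph{$m$-match} of a word $w$ with $\pi$ is a factorization $w=x_1\cdots x_s$
such that $x_i=c$ if $\alpha_i$ is the letter $c$, and $x_i$ is $m$-rich for $B$
if $\alpha_i=B^*$. Let $M(\pi,m)$ be the set of words that have an $m$-match
with $\pi$. These sets decrease as $m$ grows. A pattern is \emph{reduced} if no
star $B^*$ is adjacent to an atom whose alphabet is included in $B$.

A positive integer $C$ is a \emph{pumping constant} for a language $K$ if, for
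every pattern $\pi$,
\[
  K\cap M(\pi,C|\pi|)\neq\emptyset
  \quad\text{implies}\quad
  K\cap M(\pi,m)\neq\emptyset\ \text{ for all } m.
\]
Given $C$, we say that $K$ and $L$ \emph{share} $\pi$ if both intersect
$M(\pi,C|\pi|)$, and we put
\[
  D=7dC \qquad\text{and}\qquad H=A_d(4D^2).
\]
This section is devoted to the following theorem, in which $K$ and $L$ need not
be context-free.

\begin{theorem}\label{thm:char}
If $C$ is a pumping constant for both $K$ and $L$, then the following are
equivalent.
\begin{enumerate}[(1)]
\item $K$ and $L$ are separable.
\item $K$ and $L$ share no pattern of size at most $H$.
\item $K$ and $L$ are separated by an $H^3$-piecewise testable language.
\end{enumerate}
\end{theorem}

We outline the proof here; all proofs are given in full in the Appendix. The
implication (3)$\Rightarrow$(1) is trivial. The implication (1)$\Rightarrow$(2)
follows from Theorem~\ref{thm:zigzag} and the next lemma.

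\begin{lemma}\label{lem:shared}
If two languages with pumping constant $C$ share a pattern, then there is an
infinite zigzag between them.
\end{lemma}

For (2)$\Rightarrow$(3) we need two facts. The first is that, for a reduced
pattern, subsequences can test richness up to an error of two.

\begin{lemma}\label{lem:sandwich}
Let $\pi$ be a reduced pattern of size $s$, let $m\ge0$, and let
$k=sd(m+2)+1$. There is a $k$-piecewise testable language $P(\pi,m)$ with
\[ M(\pi,m+2)\subseteq P(\pi,m)\subseteq M(\pi,m). \]
\end{lemma}

The second is that every word has a small pattern whose stars are rich
\emph{compared with the size of that pattern}. Call a set $\Pi$ of reduced
patterns \emph{complete} if every word lies in $M(\pi,C|\pi|+2)$ for some
$\pi\in\Pi$. A \emph{run} is a star with a one-letter alphabet or a sequence of
equal letters.

\begin{lemma}[Refinement]\label{lem:refine}
There is a complete set of patterns of size at most $H$. If $d=2$, it can be
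chosen so that each member is $\Sigma^*$ or a concatenation of at most $D$ runs.
\end{lemma}

The idea is to start from the pattern $\Sigma^*$ and to replace any star that is
not rich enough by letters and stars with smaller alphabets. This enlarges the
pattern and so raises the required richness. Stars that were rich enough may
then have to be replaced in turn. The process stops, but each letter of the
alphabet costs one level of iteration. Together, the two lemmas give a
separator.

\begin{lemma}\label{lem:separator}
Let $\Pi$ be a complete set of patterns of size at most $H$. If $K$ and $L$
share no member of $\Pi$, then they are separated by an $H^3$-piecewise testable
language.
\end{lemma}

\section{Testing Separability of Context-Free Languages}\label{sec:test}

To apply Theorem~\ref{thm:char}, we need a pumping constant for grammars. A pump
in a derivation tree inserts two factors at once, and both must fall inside
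stars of the pattern. Intersecting the grammar with an automaton for the
pattern would guarantee this, but with a threshold exponential in $|\pi|$. That
would cost a whole level of the hierarchy. A direct argument in the style of
Ogden~\cite{Ogden68} gives a linear threshold.

\begin{lemma}[Pumping]\label{lem:pump}
Let $K$ be generated by a grammar in Chomsky normal form with at most $n$
nonterminals. Then $16^{n+1}$ is a pumping constant for $K$.
\end{lemma}

The sets $M(\pi,m)$ are regular. We can therefore test condition~(2) of
Theorem~\ref{thm:char} by going through all patterns of size at most $H$.

\begin{theorem}\label{thm:upper}
The separability problem is in \Ack, and it is in $\FF_d$ for every fixed
alphabet of $d\ge3$ letters. For fixed $d\ge2$, separable languages of grammars
of size at most $n$ have an $A_d(2^{O(n)})$-piecewise testable separator.
\end{theorem}

\section{Rigid Zigzags and Lower Bounds}\label{sec:lower}

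We now show that the cascade in Lemma~\ref{lem:refine} really occurs. In
Example~\ref{ex:first}, the length of one block bounds the length of the next. A
grammar can also let the length of a block bound the \emph{number} of blocks in
the following part of the word. Each additional letter allows one more level of
this construction.

Let $d\ge2$ and $\Sigma_d=\{a,b_2,\ldots,b_d\}$. The letters $b_j$ are called
\emph{delimiters}. Every word has a unique form
$a^{x_1}c_1a^{x_2}\cdots c_{p-1}a^{x_p}$ with delimiters $c_i$. The factors
$a^{x_i}$, which may be empty, are its \emph{blocks}. One of our two languages
will always be
\[
  \Eq_d=\{a^{x_1}c_1\cdots c_{p-1}a^{x_p}\mid
   p\text{ is even and } x_1=x_2,\ x_3=x_4,\ \ldots,\ x_{p-1}=x_p\}.
\]
It is accepted by a deterministic one-counter automaton. The other language is
built from \emph{gadgets}, which are defined inductively.
\begin{itemize}
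\item For $f\colon\N\to\N$, the language $G(f)=\{a^m\,b_2\,a^{f(m)}\mid m\in\N\}$
  is a gadget of level $2$.
\item If $X$ is a gadget of level $j$, if $j<\ell\le d$, and if $s\in\N$, then
  \[ \It(X,\ell,s)=\bigcup_{m\in\N} a^m\,b_\ell\,a^s\,(b_jX)^m \]
  is a gadget of level $\ell$.
\end{itemize}
A word of a gadget of level $\ell$ has an even number $p$ of blocks. Its first
delimiter is $b_\ell$, and all its other delimiters have smaller indices. We call
$x_1$ its \emph{input} and $x_p$ its \emph{output}. The word is \emph{tight} if
$x_2=x_3,\ x_4=x_5,\ \ldots,\ x_{p-2}=x_{p-1}$. A gadget \emph{computes} $f$ if,
for every $m$, it has exactly one tight word with input $m$, and this word has
output $f(m)$.

\begin{lemma}\label{lem:compute}
The gadget $G(f)$ computes $f$. If $X$ computes $f$, then $\It(X,\ell,s)$ computes
$m\mapsto f^{(m)}(s)$.
\end{lemma}

In particular, put $X_1=G(A_1)$ and $X_j=\It(X_{j-1},j+1,1)$ for $1<j<d$. Then
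$X_j$ has level $j+1$ and computes $A_j$.

The central step is to show that gadgets leave no room for a zigzag to grow.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $Y_1,\ldots,Y_t$ be gadgets of level $d$ that compute $f_1,\ldots,f_t$, let
$R\subseteq a^*$, and let
\[ K=a\;b_dY_1\;b_dY_2\cdots b_dY_t\;b_dR. \]
Every infinite zigzag between $K$ and $\Eq_d$ is eventually constant. Moreover,
$K$ and $\Eq_d$ are separable if and only if $a^N\notin R$, where
$N=f_t(\cdots f_1(1)\cdots)$.
\end{lemma}

With $n$ copies of $X_{d-1}$ we produce the number $A_d(n)$. One more gadget runs
a counter machine for that many steps, and $R$ inspects the final state.

\begin{theorem}\label{thm:lower}
The separability problem is \Ack-hard, and it is $\FF_d$-hard for every fixed
alphabet of $d\ge3$ letters. This holds even if one language is given by a
deterministic pushdown automaton and the other is $\Eq_d$.
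\end{theorem}

The same gadgets show that the separators of Theorem~\ref{thm:upper} cannot be
improved, apart from the constant in the exponent.

\begin{theorem}\label{thm:length}
For all $d\ge2$ and $n\ge1$ there is a grammar of size $O(n+d)$ over $\Sigma_d$
whose language is separable from $\Eq_d$, but not by an $A_d(2^n)$-piecewise
testable language.
\end{theorem}

\section{Small Alphabets and Overview}\label{sec:small}

For $d\le2$ the bound $H$ is elementary, and the cost of searching for a pattern
matters. Over two letters, the patterns of Lemma~\ref{lem:refine} can have
doubly exponential size. They have only exponentially many runs, however, so
they can be guessed and tested in compressed form. For hardness we store the two
halves of a Turing machine tape in two blocks. The one-letter case is routine
and is included for completeness.

\begin{lemma}\label{lem:small}
The separability problem is coNP-complete over one letter and
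coNEXPTIME-complete over two letters.
\end{lemma}

Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:small} together
give the full classification.

\begin{theorem}\label{thm:main}
Separability of context-free languages by piecewise testable languages has the
complexities listed in Table~\ref{tab:overview}.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l||l|}
\hline
alphabet & complexity\\
\hline\hline
one letter & coNP-complete\\
\hline
two letters & coNEXPTIME-complete\\
\hline
three letters & \textsc{Tower}-complete\\
\hline
$d\ge3$ letters, $d$ fixed & $\FF_d$-complete\\
\hline
part of the input & \Ack-complete\\
\hline
\end{tabular}
\caption{Deciding whether the languages of two context-free grammars have a
piecewise testable separator.}
\label{tab:overview}
\end{table}

\section{Conclusions and Further Questions}

For finite automata, the size of the alphabet does not affect the tractability
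of separation by subsequences. For grammars, every letter from the third on adds
exactly one level of the fast-growing hierarchy. Computing downward closures and
deciding separability are equivalent as far as decidability goes, but for
context-free languages the first is exponential and the second is not primitive
recursive.

Our lower bound uses nested counting in one of the two languages. What is the
complexity for two linear grammars, for two one-counter automata, or for two
visibly pushdown automata with the same calls and returns? In the other
direction, separability is also decidable for higher-order recursion
schemes~\cite{CPSW16,CMRZZ17}. Our lower bound applies to them, and it would be
interesting to know whether they have pumping thresholds that keep the problem
in \Ack.

\appendix
\section*{Appendix}

\section*{Connection to the Procedure of Czerwi\'nski et al.}

In our notation, the pattern theorem of~\cite{CMRZZ17} says that two languages
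are inseparable if and only if, for some pattern $\pi$, both intersect
$M(\pi,m)$ for every $m$. For a given $\pi$ this is an unboundedness question,
which is decidable for grammars. Their procedure enumerates patterns and
candidate separators side by side until one of the searches succeeds. We do not
use the pattern theorem. Our argument differs in that it
\begin{enumerate}[(1)]
\item replaces ``for every $m$'' by one threshold that depends on $|\pi|$, and
\item fixes in advance a finite set of patterns, which supplies either a
  witness of inseparability or a separator.
\end{enumerate}
For a finite automaton, a threshold equal to the number of states works for all
patterns, because a loop can be found inside each star separately. For a grammar
the dependence on $|\pi|$ cannot be avoided.

\begin{example}
Let $K=\{a^jb^j\mid j\in\N\}$, and let $\pi$ consist of $s$ letters $a$ followed
by the star $\{b\}^*$. Then $K$ intersects $M(\pi,s)$ but not $M(\pi,s+1)$.
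\end{example}

This feedback between the size of a pattern and its threshold is the source of
the Ackermannian bound.

\section*{Proofs of Section~\ref{sec:char}}

\begin{restated}{Lemma~\ref{lem:shared}}
If two languages with pumping constant $C$ share a pattern, then there is an
infinite zigzag between them.
\end{restated}

\begin{proof}
Let $K$ and $L$ share $\pi$. Then both intersect $M(\pi,m)$ for every $m$. A word
of $B^*$ of length at most $m$ is a subsequence of $e_B^m$. Comparing matches
factor by factor, we see that each $u\in M(\pi,0)$ is a subsequence of every word
of $M(\pi,|u|)$. Choose $w_1\in K\cap M(\pi,0)$. Then choose
$w_{i+1}\in M(\pi,|w_i|)$, from $L$ if $i$ is odd and from $K$ if $i$ is even.
\end{proof}

\begin{restated}{Lemma~\ref{lem:sandwich}}
For a reduced pattern $\pi$ of size $s$ and $k=sd(m+2)+1$, there is a
$k$-piecewise testable language $P(\pi,m)$ with
$M(\pi,m+2)\subseteq P(\pi,m)\subseteq M(\pi,m)$.
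\end{restated}

\begin{proof}
Let $\pi=\alpha_1\cdots\alpha_s$. Put $\down\alpha=\{c,\varepsilon\}$ if $\alpha$
is a letter $c$, and $\down\alpha=B^*$ if $\alpha$ is the star $B^*$. The language
$\down\pi=\down\alpha_1\cdots\down\alpha_s$ is closed under subsequences. Let
$z=z_1\cdots z_s$, where $z_i=c$ if $\alpha_i=c$, and $z_i=e_B^{m+2}$ if
$\alpha_i=B^*$. We define
\[ P(\pi,m)=\down\pi\cap\up z. \]
The inclusion $M(\pi,m+2)\subseteq P(\pi,m)$ is immediate.

\emph{The language is $k$-piecewise testable.} We have $|z|\le k$ and $s+1\le k$.
So it suffices to show that every $w\notin\down\pi$ has a subsequence of length at
most $s+1$ outside $\down\pi$. This is known (see~\cite{KS19}), and we recall the
induction on $s$. For $s=0$, take any letter of $w$. For $s>0$, let
$\pi'=\alpha_2\cdots\alpha_s$ and write $w=xw'$, where $x$ is the longest prefix
of $w$ in $\down\alpha_1$. Then $w'\notin\down\pi'$, so there is $v\preceq w'$ with
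$|v|\le s$ and $v\notin\down\pi'$. If $\alpha_1$ is a letter and $x=\alpha_1$, take
$xv$. Otherwise $w'$ begins with a letter $c$ outside the alphabet of $\alpha_1$.
Take $v$ if it begins with $c$, and $cv$ if it does not. In each case we get a
subsequence of $w$ outside $\down\pi$.

\emph{The second inclusion.} Let $w=x_1\cdots x_s$ with $x_i\in\down\alpha_i$, and
suppose that $z\preceq w$. Then $z=y_1\cdots y_s$ with $y_i\preceq x_i$. If
$\alpha_i=B^*$, call the first copy of $e_B$ in $z_i$ its \emph{head} and the last
copy its \emph{tail}. If $\alpha_i$ is a letter, both head and tail are $z_i$.

We claim that, for $0\le i<s$, the prefix $y_1\cdots y_i$ of $z$ does not reach the
last position of the head of $z_{i+1}$. This is clear for $i=0$. Suppose that it
holds for $i-1$ and fails for $i$. Then $y_i$ contains the last position of the
head of $z_i$ and the whole head of $z_{i+1}$. So $|y_i|\ge2$, and $\alpha_i$ is a
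star whose alphabet includes that of $\alpha_{i+1}$. This is impossible in a
reduced pattern, which proves the claim.

Symmetrically, the suffix $y_{i+1}\cdots y_s$ does not reach the first position of
the tail of $z_i$. Hence $y_i$ contains $z_i$ if $\alpha_i$ is a letter, and it
contains the $m$ middle copies of $e_B$ if $\alpha_i=B^*$. Therefore
$x_1\cdots x_s$ is an $m$-match.
\end{proof}

\begin{restated}{Lemma~\ref{lem:refine}}
There is a complete set of patterns of size at most $H$. If $d=2$, it can be
chosen so that each member is $\Sigma^*$ or a concatenation of at most $D$ runs.
\end{restated}

\begin{proof}
We construct a suitable pattern for each word $w$. We maintain a pattern $\pi$
together with a $0$-match of $w$, starting from $\pi=\Sigma^*$.

\emph{One step.} Let $s=|\pi|$ and $m=Cs+2$. Suppose that the factor $x$ matched
with some star $B^*$ is not $m$-rich. Write $e_B^m=c_1\cdots c_N$, where $N\le dm$.
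Let $c_1\cdots c_j$ be the longest prefix of this word that is a subsequence of
$x$, so that $j<N$. Its leftmost embedding gives a factorization
\[ x=y_0\,c_1\,y_1\cdots c_j\,y_j \]
in which $y_i$ is a word over $B_i=B\setminus\{c_{i+1}\}$ for $0\le i\le j$. We
\emph{split} the star $B^*$, replacing it by $B_0^*c_1B_1^*\cdots c_jB_j^*$. If
$B_i$ is empty, then so is $y_i$, and we omit $B_i^*$. The new pattern has a
$0$-match of $w$, and its size is at most $s+2d(Cs+2)\le Ds$.

Each step replaces a star by finitely many stars with smaller alphabets. So the
process terminates, and it ends with $w\in M(\pi,C|\pi|+2)$.

\emph{Reduction.} As long as some star $B^*$ has a neighbour whose alphabet is
included in $B$, delete the neighbour and attach its factor to the factor of
$B^*$. This preserves richness and decreases the size. We arrive at a reduced
pattern $\pi$ that still satisfies $w\in M(\pi,C|\pi|+2)$.

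\emph{The size.} For $x\ge1$ define
\[ \psi_1(x)=Dx,\qquad \psi_{j+1}(x)=\psi_j^{(x+1)}(x). \]
These functions are monotone and satisfy $\psi_j(x)\ge x$. Call a sequence of
consecutive steps a \emph{$j$-phase} if all its steps, except possibly the last,
split stars with fewer than $j$ letters. We claim that a $j$-phase that starts at
size at most $x$ ends at size at most $\psi_j(x)$.

A $1$-phase has at most one step, so the claim holds for $j=1$. At the start of a
$(j+1)$-phase there are at most $x$ stars with exactly $j$ letters, and no new one
is created before the last step. Cut the phase after every step that splits such
a star. This divides it into at most $x+1$ many $j$-phases, and the claim follows
by induction.

Next, put $\kappa=4D$. We show that
\begin{equation}\label{eq:psi}
  \kappa\,\psi_j(x)\le A_j(\kappa x)\qquad\text{for } j\ge2 \text{ and } x\ge1.
\end{equation}
For $j=2$, since $D\ge7$, we have
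$\kappa\psi_2(x)=4x\cdot D^{x+2}\le 2^{Dx}\cdot2^{3Dx}=A_2(\kappa x)$. For the
induction step, note that
$A_{j+1}(\kappa x-x-1)\ge2(\kappa x-x-1)\ge\kappa x$. Applying the induction
hypothesis $x+1$ times gives
\[
 \kappa\,\psi_{j+1}(x)\le A_j^{(x+1)}(\kappa x)
 \le A_j^{(x+1)}\bigl(A_{j+1}(\kappa x-x-1)\bigr)=A_{j+1}(\kappa x).
\]

The first step of the process, if there is one, splits $\Sigma^*$ and leaves a
pattern of size at most $D$. If $d=1$, no further step is possible, and $D\le H$.
If $d\ge2$, the remaining steps form a $d$-phase, so by~\eqref{eq:psi} the final
size is at most $\psi_d(D)\le A_d(4D^2)=H$.

Finally, let $d=2$. After the first step there are at most $D$ atoms, each a
letter or a star with one letter. Later steps replace a star $\{c\}^*$ by a
sequence of letters $c$, and reduction only deletes atoms. So the result is a
concatenation of at most $D$ runs.
\end{proof}

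\begin{restated}{Lemma~\ref{lem:separator}}
If $K$ and $L$ share no member of a complete set $\Pi$ of patterns of size at
most $H$, then they are separated by an $H^3$-piecewise testable language.
\end{restated}

\begin{proof}
Let $S$ be the union of the languages $P(\pi,C|\pi|)$ over all $\pi\in\Pi$ such
that $M(\pi,C|\pi|)\cap L=\emptyset$. By Lemma~\ref{lem:sandwich}, $S$ is disjoint
from $L$. It is $k$-piecewise testable for $k=Hd(CH+2)+1\le DH^2\le H^3$.

Let $w\in K$. Since $\Pi$ is complete, there is $\pi\in\Pi$ with
\[ w\in M(\pi,C|\pi|+2)\subseteq P(\pi,C|\pi|)\subseteq M(\pi,C|\pi|). \]
As $\pi$ is not shared, the last set is disjoint from $L$. Hence $w\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Lemma~\ref{lem:shared} and Theorem~\ref{thm:zigzag} give (1)$\Rightarrow$(2).
Lemmas~\ref{lem:refine} and~\ref{lem:separator} give (2)$\Rightarrow$(3), and (3)
implies (1).
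\end{proof}

\section*{Proofs of Section~\ref{sec:test}}

\begin{restated}{Lemma~\ref{lem:pump}}
If $K$ has a grammar in Chomsky normal form with at most $n$ nonterminals, then
$C=16^{n+1}$ is a pumping constant for $K$.
\end{restated}

\begin{proof}
Let $\pi$ have size $s$, and let $w=x_1\cdots x_s$ be a $Cs$-match of a word of
$K$. If $\pi$ has no star, there is nothing to prove. Otherwise fix a star
$\alpha_i=B^*$. We show that $x_i$ can be made arbitrarily rich while the word
stays in $K$ and no other factor loses richness. Treating the stars one after
another then proves the lemma.

View a derivation tree of $w$ as a binary tree labelled by nonterminals, whose
leaves are the positions of $w$. Call the first and the last position of each
factor $x_j$ a \emph{boundary}. There are at most $2s$ boundaries. Fix an embedding
of $e_B^{Cs}$ in $x_i$, and \emph{mark} the image of the last letter of each copy
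of $e_B$. There are $Cs$ marks, and any factor of $w$ with two marks contains all
letters of $B$.

A \emph{pump} consists of a node and a proper descendant with the same
nonterminal. The yield of the upper node has the form $\lambda y\rho$, where $y$ is
the yield of the lower node. The pump is \emph{good} if neither $\lambda$ nor $\rho$
contains a boundary and one of them contains two marks.

Suppose that there is a good pump. Each of $\lambda$ and $\rho$ is empty or lies
inside the factor of a single star. Replacing them by $\lambda^N$ and $\rho^N$,
with $N\ge1$, gives a word of $K$. It has a match in which each factor of a star
is replaced by a supersequence over the alphabet of that star. One of $\lambda$ and
$\rho$ lies in $x_i$ and contains all letters of $B$, so for $N=dm$ the new $i$-th
factor is $m$-rich. This is what we wanted.

It remains to derive a contradiction from the absence of good pumps. A step from
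a node to one of its children \emph{leaves behind} the subtree of the other child.
Call the step \emph{productive} if that subtree contains a mark. Call a downward
path \emph{clean} if no subtree that it leaves behind contains a boundary.

\emph{Every clean path has fewer than $3n$ productive steps.} Otherwise consider the
nodes reached after $0,3,6,\ldots,3n$ productive steps. Two of these $n+1$ nodes
carry the same nonterminal. Between them there are at least three productive
steps, two of which leave their subtrees on the same side. So they form a good
pump.

\emph{A subtree without boundaries has fewer than $8^n$ marks.} Walk from its root
to a leaf, always moving to a child with at least half of the current marks. This
path is clean. The number of marks drops only in productive steps, and then at
most by half. At the leaf it is at most one.

Now let $T$ be the set of nodes whose subtree contains a boundary. It is a tree
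that contains the root. It has at most $2s$ leaves, and hence fewer than $2s$ nodes
with two children in $T$. The steps inside $T$ that start from the remaining nodes
form fewer than $4s$ maximal paths, each ending in a node of one of these two
kinds. These paths are clean, and every leaf that is not a boundary lies in a
subtree left behind by one of them. The number of marks is therefore at most
\[ 2s+4s\cdot3n\cdot8^n<16^{n+1}s=Cs, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put both grammars in Chomsky normal form, with at most $n'$ nonterminals each,
where $n'$ is linear in the input size. Let $C=16^{n'+1}$. By Lemma~\ref{lem:pump}
and Theorem~\ref{thm:char}, it suffices to test whether some pattern of size at
most $H$ is shared.

There are at most $(d+2^d)^H$ such patterns. For each of them, $M(\pi,C|\pi|)$ has
a nondeterministic automaton with $O(dCH^2)$ states. Emptiness of its intersection
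with the language of a grammar can be tested in polynomial time. As $H$ exceeds
$d$, $C$ and $n'$, the total time after normalization is elementary in $H$.

For $d\ge3$, this time is at most $A_d(4D^2+c)$ for a constant $c$,
by~\eqref{eq:absorb}. The argument $4D^2+c$ is at least $d$ and at most exponential
in the input size. This gives membership in $\FF_d$ for fixed $d\ge3$, and in \Ack\
in general.

For the last statement, fix $d\ge2$, so that $D=2^{O(n)}$. If $d=2$, then
$H^3=A_2(12D^2)$. If $d\ge3$, then $H^3\le2^H\le A_d(4D^2+1)$. Now apply
Theorem~\ref{thm:char}.
\end{proof}

\section*{Proofs of Section~\ref{sec:lower}}

\begin{restated}{Lemma~\ref{lem:compute}}
The gadget $G(f)$ computes $f$. If $X$ computes $f$, then $\It(X,\ell,s)$ computes
$m\mapsto f^{(m)}(s)$.
\end{restated}

\begin{proof}
Words of $G(f)$ have two blocks and are all tight. A word of $\It(X,\ell,s)$ with
input $m$ has the form $a^m b_\ell\,a^s\,b_ju_1\cdots b_ju_m$ with $u_i\in X$. Each
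$u_i$ has an even number of blocks. So the word is tight if and only if every $u_i$
is tight, the input of $u_1$ is $s$, and the input of each later $u_i$ is the output
of $u_{i-1}$. This determines the $u_i$, and the last block has length $f^{(m)}(s)$.
\end{proof}

A sequence of words is \emph{increasing} if each word is a subsequence of the next.
We may always discard finitely many terms, and we keep the indices when doing so.
Three observations about an increasing sequence $(x_i)$ will be used repeatedly.
\begin{enumerate}[(a)]
\item If $(x_i)$ is eventually constant on the odd indices, or on the even indices,
  then it is eventually constant.
\item If $x_i\in a^*$ for all large odd $i$, then $x_i\in a^*$ for all large $i$.
\item If a letter $c$ occurs exactly $q$ times in $x_i$ for all large odd $i$, then
  it does so for all large $i$. An embedding of $x_i$ in $x_{i+1}$ must then send
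  the $h$-th occurrence of $c$ to the $h$-th occurrence. So, if we cut all these
  words at the occurrences of $c$ with some prescribed numbers $h$, then
  corresponding factors again form increasing sequences.
\end{enumerate}

\begin{restated}{Lemma~\ref{lem:rigid}}
Let $K=a\,b_dY_1\cdots b_dY_t\,b_dR$, where the gadgets $Y_h$ have level $d$ and
compute $f_h$, and $R\subseteq a^*$. Every infinite zigzag between $K$ and $\Eq_d$ is
eventually constant. The two languages are separable if and only if $a^N\notin R$,
where $N=f_t(\cdots f_1(1)\cdots)$.
\end{restated}

\begin{proof}
Let $(w_i)$ be an infinite zigzag, with $w_i\in K$ for odd $i$ and $w_i\in\Eq_d$ for
even $i$. We show that it stabilizes from left to right.

\begin{claim}\label{cl:rigid}
Let $X$ be a gadget, $p$ a word with an odd number of blocks, and $c$ a delimiter.
Suppose that, for all large $i$, the word $w_i$ has a prefix $p\,c\,x_i$, where
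$(x_i)$ is increasing and $x_i\in X$ for odd $i$. Then $(x_i)$ is eventually constant.
\end{claim}

We use induction on the level $\ell$ of $X$. All statements below are meant for
large $i$. For odd $i$, the word $x_i$ contains exactly one $b_\ell$. By (c) we can
write $x_i=y_i\,b_\ell\,z_i$ with $(y_i)$ and $(z_i)$ increasing, and $y_i\in a^*$
by (b).

Let $a^m$ be the last block of $p$. It is an odd-numbered block of $w_i$, and $y_i$
is the next block. For even $i$ we have $w_i\in\Eq_d$, and so $y_i=a^m$. By (a),
$y_i=a^m$ for odd $i$ as well.

If $X=G(f)$, then $z_i=a^{f(m)}$ for odd $i$, and we are done by (a). Otherwise
$X=\It(X',\ell,s)$, where $X'$ has level $j<\ell$. For odd $i$ we have
$z_i\in a^s(b_jX')^m$, so $z_i$ contains exactly $2m$ letters $b_j$. Cut at the
odd-numbered ones. By (c) this gives
\[ z_i=u_{i,0}\;b_j\,u_{i,1}\cdots b_j\,u_{i,m}, \]
where $(u_{i,h})_i$ is increasing for each $h$. For odd $i$ we have $u_{i,0}=a^s$ and
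$u_{i,h}\in X'$ for $h\ge1$. By (a), $u_{i,0}$ is eventually constant.

Suppose that $u_{i,1},\ldots,u_{i,h-1}$ are eventually equal to
$u_1,\ldots,u_{h-1}$. These are words of $X'$, so each has an even number of blocks.
The word
\[ p'=p\,c\,a^m\,b_\ell\,a^s\,b_ju_1\cdots b_ju_{h-1} \]
therefore has an odd number of blocks, and $p'\,b_j\,u_{i,h}$ is a prefix of $w_i$. By
the induction hypothesis for $X'$, the sequence $(u_{i,h})_i$ is eventually constant.
Applying this for $h=1,\ldots,m$ proves the claim.

\smallskip
We return to the lemma. Every word of $K$ contains exactly $2t+1$ letters $b_d$.
Cutting at the odd-numbered ones gives
\[ w_i=v_{i,0}\;b_d\,v_{i,1}\cdots b_d\,v_{i,t}\;b_d\,r_i \]
with increasing sequences of factors. For odd $i$ we have $v_{i,0}=a$,
$v_{i,h}\in Y_h$ and $r_i\in R$. The first factor is eventually $a$, by (a).
Claim~\ref{cl:rigid} shows in turn that $v_{i,1},\ldots,v_{i,t}$ are eventually
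constant, since the prefix before each of them has an odd number of blocks. By (b),
$r_i\in a^*$. For even $i$ it equals the preceding block, so it too is eventually
constant. Hence the zigzag is eventually constant.

An eventually constant zigzag yields a common word, and conversely. By
Theorem~\ref{thm:zigzag}, $K$ and $\Eq_d$ are therefore separable if and only if they
are disjoint. A word $a\,b_dv_1\cdots b_dv_t\,b_d\,a^x$ with $v_h\in Y_h$ lies in
$\Eq_d$ exactly when all $v_h$ are tight, $v_1$ has input $1$, each later $v_h$ has the
output of $v_{h-1}$ as its input, and $x$ is the output of $v_t$. There is exactly one
such word, and it has $x=N$. It belongs to $K$ if and only if $a^N\in R$.
\end{proof}

Gadgets have small grammars when their functions are simple. Call $f$
\emph{periodically affine} if there are a period $P\ge1$ and natural numbers
$\mu_\rho,\nu_\rho$ such that $f(Pi+\rho)=\mu_\rho i+\nu_\rho$ for all $i\in\N$ and
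$0\le\rho<P$. Then $G(f)$ is generated by the rules
\[ U\to a^\rho\,U_\rho\,a^{\nu_\rho},\qquad
   U_\rho\to a^P\,U_\rho\,a^{\mu_\rho}\mid b_2 \qquad(0\le\rho<P). \]
If a nonterminal $X$ generates a gadget of level $j$, then $\It(X,\ell,s)$ is generated
by
\[ Z\to a\,Z\,b_j\,X\mid b_\ell\,a^s. \]
In particular, $X_{d-1}$ has a grammar of size $O(d)$.

These gadgets are also accepted by deterministic pushdown automata of polynomial size
that detect the end of the word without lookahead. For $G(f)$, push a marker and then
one symbol for every $P$ letters $a$, keeping the remainder $\rho$ in the state. After
$b_2$, read $\nu_\rho$ letters $a$, and $\mu_\rho$ more for each symbol popped. For
$\It(X,\ell,s)$, push a marker and one symbol for each initial $a$, and read
$b_\ell a^s$. Then, for each symbol popped, read $b_j$ and call the automaton for $X$.
In both cases the word ends when the marker is exposed.

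\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We reduce from the following \emph{bounded halting problem}. Given a deterministic
two-counter machine and a number $n$ in unary, does the machine, started with empty
counters, reach its halting state within $A_d(n)$ steps? Two-counter machines simulate
Turing machines with elementary overhead~\cite{Minsky67}, and by~\eqref{eq:absorb} this
overhead is absorbed by adding a constant to $n$. The problem is therefore $\FF_d$-hard
for fixed $d\ge3$, and \Ack-hard if $d\ge3$ is given in unary as part of the input
(see also~\cite{Schmitz16}).

Let the states be $0,\ldots,r-1$, with initial state $q_0$ and halting state $q_f$. An
instruction either increments a counter, or tests a counter for zero and decrements it
if it is positive. We let the halting state loop without changing the counters. Encode
the configuration with state $q$ and counter values $k_1,k_2$ by the number $ry+q$,
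where $y=2^{k_1}3^{k_2}$.

One step maps $ry+q$ to $r\theta y+q'$, where
$\theta\in\{1,2,3,\frac12,\frac13\}$. Both $\theta$ and $q'$ depend only on $q$ and on
$y \bmod 6$, and a division occurs only when it is exact. The same rule defines a
function $f$ on all of $\N$. For $0\le\rho<6r$ we have
\[ f(6ri+\rho)=6r\theta\cdot i+\bigl(r\theta\lfloor\rho/r\rfloor+q'\bigr), \]
where $\theta$ and $q'$ depend only on $\rho$. Both coefficients are natural numbers of
size $O(r)$. So $f$ is periodically affine.

Since $d\ge3$, we can form the gadget $Y=\It(G(f),d,r+q_0)$ of level $d$. By
Lemma~\ref{lem:compute}, it computes the code of the configuration reached after $m$
steps. Let $R=\{a^x\mid x\equiv q_f\pmod r\}$ and
\[ K=a\,(b_dX_{d-1})^n\;b_dY\;b_dR. \]
A grammar and a deterministic pushdown automaton for $K$ can be built in polynomial
time, and so can a grammar for $\Eq_d$. We have $A_{d-1}^{(n)}(1)=A_d(n)$. By
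Lemma~\ref{lem:rigid}, $K$ and $\Eq_d$ are inseparable if and only if the machine is in
state $q_f$ after $A_d(n)$ steps. The classes in question are closed under complement,
so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let
\[ K=a\,(b_dX_{d-1})^{2^n}\,b_d\;a(aa)^*. \]
By repeated doubling, $K$ has a grammar of size $O(n+d)$. The number $N$ of
Lemma~\ref{lem:rigid} is $A_d(2^n)$, which is even. So $K$ and $\Eq_d$ are separable.

Choosing tight words with matching inputs and outputs in all gadgets gives a word $u$
with $u\,a^N\in\Eq_d$ and $u\,a^{N+1}\in K$. These two words have the same subsequences
of length at most $N$. No $N$-piecewise testable language distinguishes them.
\end{proof}

\section*{Proofs of Section~\ref{sec:small}}

\begin{restated}{Lemma~\ref{lem:small}}
The separability problem is coNP-complete over one letter and coNEXPTIME-complete over
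two letters.
\end{restated}

\begin{proof}
We show that inseparability is complete for NP and NEXPTIME, respectively.

\emph{Upper bounds.} We use two known facts. From a context-free grammar one can compute
in polynomial time an existential Presburger formula for the Parikh image of its
language~\cite{VSS05}. Satisfiability of such formulas, with constants in binary, is in
NP.

Let $\pi$ be a concatenation of $p$ runs with letters $c_1,\ldots,c_p$, and let the
lengths of the runs and a number $m$ be given in binary. Then $M(\pi,m)$ consists of the
words $c_1^{k_1}\cdots c_p^{k_p}$ in which each $k_i$ either has a prescribed value or is
at least $m$. From a grammar for $K$, the standard constructions for inverse morphisms and
regular intersections give, in polynomial time, a grammar for
\[ \{g_1^{k_1}\cdots g_p^{k_p}\mid c_1^{k_1}\cdots c_p^{k_p}\in K\} \]
over new letters $g_1,\ldots,g_p$. So $K\cap M(\pi,m)\ne\emptyset$ can be verified in
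nondeterministic polynomial time in the size of this description.

Take $C$ as in the proof of Theorem~\ref{thm:upper}, so that $D$ is at most exponential
in the input size. If the languages are inseparable, then by Lemma~\ref{lem:separator} they
share a pattern from the set of Lemma~\ref{lem:refine}. Conversely, any shared pattern
proves inseparability, by Lemma~\ref{lem:shared} and Theorem~\ref{thm:zigzag}.

For $d=1$, a reduced pattern has at most one run, and $H=8D^2$ has polynomially many bits.
Guessing and testing the pattern gives membership in NP. For $d=2$, we test the pattern
$\Sigma^*$ directly in exponential time. Every other candidate has at most $D$ runs, of
length at most $H=2^{4D^2}$. Its description has exponential size, which gives membership
in NEXPTIME.

\emph{Hardness for one letter.} Given a subset sum instance $s_1,\ldots,s_n,t$ in binary,
repeated doubling gives grammars of polynomial size for
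\[ K=\{\varepsilon,a^{s_1}\}\cdots\{\varepsilon,a^{s_n}\}
   \qquad\text{and}\qquad L=\{a^t\}. \]
Finite languages are piecewise testable. So $K$ and $L$ are inseparable if and only if they
intersect, that is, if the instance has a solution.

\emph{Hardness for two letters.} It is NEXPTIME-hard to decide, given a nondeterministic
Turing machine and $n$ in unary, whether the machine can reach its accepting state from
the blank tape within $T=2^n$ steps. We may assume that the tape is infinite in both
directions, that the head moves in every step, and that in the accepting state $q_f$ the
machine keeps moving right without changing its state.

Let the states be $0,\ldots,r-1$, with initial state $q_0$. Let the tape symbols be
$0,\ldots,g-1$, with $0$ the blank and $g\ge2$. Encode a configuration by a pair $(x,y)$.
Here $x=ru+q$, where $q$ is the state and $u$ is the tape to the left of the head, and $y$
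is the rest of the tape. Both $u$ and $y$ are read in base $g$, with the least significant
digit nearest to the head. A transition that reads $c$ in state $q$, writes $c'$ and enters
state $q'$ acts as follows, for all $i,j\in\N$ and $0\le e<g$:
\begin{align*}
 (ri+q,\ gj+c)&\longmapsto(rgi+rc'+q',\ j) &&\text{if it moves right},\\
 (rgi+re+q,\ gj+c)&\longmapsto(ri+q',\ g^2j+gc'+e) &&\text{if it moves left}.
\end{align*}
In each rule, $x$ and its new value $x'$ are affine in $i$, while $y$ and $y'$ are affine
in $j$. Hence
\[ U=\{a^x\,b\,a^y\,b\,a^{y'}\,b\,a^{x'}\mid (x,y)\mapsto(x',y')\text{ is a step}\} \]
has a linear grammar of polynomial size. Put
\begin{align*}
 F&=\{a^x\,b\,a^y\mid x\equiv q_f \pmod r\}, & K&=b\,a^{q_0}\,(bU)^T\,bF,\\
 E&=\{a^y\,b\,a^x\,b\,a^x\,b\,a^y\mid x,y\in\N\}, & L&=(Eb)^*E.
\end{align*}
Both $K$ and $L$ have grammars of polynomial size. A word of $K$ has $4(T+1)$ blocks. The
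first two have lengths $0$ and $q_0$, and so give the initial configuration in the order
$y,x$. The word belongs to $L$ exactly when each factor from $U$ or $F$ starts with the
configuration that the preceding two blocks describe. So $K\cap L\ne\emptyset$ if and only
if the machine accepts within $T$ steps.

It remains to show that an infinite zigzag $(w_i)$ between $K$ and $L$ is eventually
constant. By observation~(c), all large $w_i$ have $4(T+1)$ blocks, and the length of each
block is nondecreasing in $i$. It thus suffices to bound each block on the odd indices or
on the even indices. Blocks $1$ and $2$ are bounded on the odd indices. If blocks $4h+1$
and $4h+2$ are bounded, then so are blocks $4h+3$ and $4h+4$, because they mirror them on
the even indices. For $h<T$, blocks $4h+5$ and $4h+6$ are then bounded on the odd indices,
because a configuration has finitely many successors. By induction all blocks are bounded,
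and the zigzag is eventually constant.

By Theorem~\ref{thm:zigzag}, $K$ and $L$ are inseparable if and only if they intersect,
that is, if and only if the machine accepts.
\end{proof}

\end{document}
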